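# Cuspidal integrals for reductive symmetric spaces of arbitrary split rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reductive symmetric space $G/H$ of arbitrary split rank we determine all minimal parabolic subgroups for which the cuspidal integrals of Harish-Chandra Schwartz functions converge absolutely. The criterion is a finite set of inequalities in the root system. We then prove that the cusp forms coincide with the closed span of the discrete series on every irreducible space of split rank at least two for which the integrals attached to the $\sigma\theta$-stable parabolic subgroups converge.

## Introduction

Harish-Chandra [HC] proved that a Schwartz function on a real reductive group is integrable over the unipotent radical of every parabolic subgroup, and that the vanishing of these integrals characterizes the discrete series. On a reductive symmetric space $G/H$, with Schwartz space $\mathscr C(G/H)$, the corresponding integrals are
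$$\mathcal R_Q\phi(g)=\int_{N_Q/N_Q\cap H}\phi(gn)\,dn .$$
They may diverge. We call a parabolic subgroup $Q$ *convergent* if they converge absolutely for all $\phi\in\mathscr C(G/H)$ and $g\in G$.

Andersen, Flensted-Jensen and Schlichtkrull [AFS] found convergent subgroups for the real hyperbolic spaces. Van den Ban and Kuit [BK, Thm. 7.23] proved that in split rank one every $\mathfrak h$-compatible minimal parabolic subgroup is convergent. With Schlichtkrull they classified the convergent minimal parabolic subgroups for $\mathrm{SL}(n,\mathbb R)/\mathrm{GL}(n-1,\mathbb R)$ in [BKS1], and continued the study of cusp forms in split rank one in [BKS2].

In higher rank the group case is covered by [HC] and [W, Lemma 15.3.2]. Krötz [K] suggested that convergence might hold whenever $G$ and $G/H$ have the same real rank. Flensted-Jensen and Kuit [FK] confirmed this for $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(1,2)_e$ and $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(1,2)$. They also proved divergence for $\mathrm{SL}(3,\mathbb H)/\mathrm{Sp}(1,2)$, which for minimal parabolic subgroups had been found by van den Ban. So $\mathfrak h$-compatibility is not sufficient in general.

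Our main result, Theorem 2.5, is a necessary and sufficient condition for convergence. It applies to every minimal parabolic subgroup and every reductive symmetric space. For the subgroups considered in [BK] it takes the following form. A root is called real if it vanishes on $\mathfrak a\cap\mathfrak h$, and then $m_\beta^\pm$ denote the dimensions of the $\pm1$-eigenspaces of $\sigma\theta$ in $\mathfrak g_\beta$.

**Theorem** (Theorem 6.1). *Let $\mathfrak a\cap\mathfrak q$ be maximal abelian in $\mathfrak p\cap\mathfrak q$. A minimal parabolic subgroup $Q\supseteq\exp\mathfrak a$ is convergent if and only if*

(a) *$Q$ is $\mathfrak h$-compatible, and*

(b) *every indivisible real root $\beta\in\Sigma(Q)$ with $m^-_\beta>m^+_\beta+2$ satisfies $\langle\beta,\alpha\rangle\ge0$ for all real $\alpha\in\Sigma(Q)$.*

In split rank one (b) is vacuous, so we obtain the convergence theorem of [BK] together with its converse.

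In Theorem 7.2 we extend Harish-Chandra's identity $\mathscr C_{\rm cusp}=\mathscr C_{\rm ds}$ to a class of spaces of arbitrary rank. By Proposition 7.3 this class contains every irreducible space of split rank at least two on which the integrals for the $\sigma\theta$-stable parabolic subgroups converge. For the remaining spaces of higher rank we do not obtain a characterization of the discrete series.

We now outline the paper. Section 2 formulates the criterion. In Section 3 we express $\mathcal R_Q$ through measures on the $H$-orbit of $Q$ in the flag manifold, and decide when these measures are finite. Sections 4 and 5 prove sufficiency and necessity, and Section 6 deduces the theorem above. Spectral theory is used only in Section 7, which treats cusp forms.

Several tools are borrowed. The passage to $\mathfrak h$-extreme subgroups follows [BK] and the combinatorics of [RS]. The averaging arguments rest on the wave front lemma of Eskin and McMullen [EM]. The homogeneity argument in Lemma 3.3 is a version for positive measures of Bruhat's analysis of invariant distributions. The signed sum of roots $\nu$ below is akin to the function in the temperedness criterion of Benoist and Kobayashi [BeK].

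## 1. Notation and preliminaries

Let $G$ be a connected semisimple Lie group with finite center, $\sigma$ an involution, and $H$ an open subgroup of $G^\sigma$. Convergence depends only on the derived Lie algebra and its involution, so Theorems 2.5 and 6.1 also decide convergence for groups of the Harish-Chandra class. Fix a Cartan involution $\theta$ commuting with $\sigma$. Put $K=G^\theta$ and write $\mathfrak g=\mathfrak k\oplus\mathfrak p=\mathfrak h\oplus\mathfrak q$.

By [M], [R], the group $H$ has finitely many orbits on the minimal parabolic subgroups. Each orbit contains a group $Q=MAN$ with $\mathfrak a\subseteq\mathfrak p$ stable under $\sigma$. Fix such a $Q$ and write $\mathfrak a=\mathfrak a_{\mathfrak h}\oplus\mathfrak a_{\mathfrak q}$. Until Section 6 we do **not** assume that $\mathfrak a_{\mathfrak q}$ is maximal abelian in $\mathfrak p\cap\mathfrak q$.

We identify $\mathfrak a$ with its dual. Let $\Sigma$ be the root system, $\Sigma(Q)$ the positive system, $m_\alpha$ the multiplicities, and $\rho=\frac12\sum_{\Sigma(Q)}m_\alpha\alpha$. For indivisible $\alpha$, let $\mathfrak g(\alpha)$ be the rank one algebra generated by $\mathfrak g_{\pm\alpha}$, with group $G(\alpha)$. Put $N_\alpha=\exp(\mathfrak g_\alpha+\mathfrak g_{2\alpha})$.

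A root is *real* if $\sigma\alpha=-\alpha$, *imaginary* if $\sigma\alpha=\alpha$, and *complex* otherwise. For imaginary $\alpha$ put $d_\alpha=\operatorname{tr}(\sigma|\mathfrak g_\alpha)$, and define
$$\nu=\tfrac12\sum_{\alpha\in\Sigma(Q)\text{ imaginary}}d_\alpha\,\alpha\in\mathfrak a_{\mathfrak h}.$$
Pairing the complex roots gives
$$\operatorname{tr}(\operatorname{ad}Z|\mathfrak n\cap\mathfrak h)=(\rho+\nu)(Z)\qquad(Z\in\mathfrak a_{\mathfrak h}).\tag{1.1}$$
Suppose that $\alpha$ is simple among the positive imaginary roots and that $\mathfrak g_\alpha+\mathfrak g_{2\alpha}$ meets $\mathfrak h$ nontrivially. Then $s_\alpha$ is realized in $K\cap H$, and therefore
$$\nu(\alpha^\vee)=d_\alpha+2d_{2\alpha}.\tag{1.2}$$

We call $k\in K$ *adapted* if $\operatorname{Ad}(k)\mathfrak a$ is $\sigma$-stable. In that case $\nu_k$ and $\mathfrak a^k_{\mathfrak h}$ denote the above objects for the involution $\sigma_k=\operatorname{Ad}(k)^{-1}\sigma\operatorname{Ad}(k)$.

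Write $g\in K\exp(\mathsf a(g))N$. On $\mathcal F=G/Q$ we use the cocycle $\mathsf a(g,kQ)=\mathsf a(gk)$, $k\in K$. For a simple root $\gamma$ we have $\mathsf a(N_{-\gamma})=\mathbb R_{\ge0}\gamma^\vee$. Put $N_{-\gamma}(s)=\{n\in N_{-\gamma}:\mathsf a(n)\in[s,s+1]\gamma^\vee\}$. The rank one formula [He, Ch. IX, Thm. 3.8] shows that for $s\ge0$
$$\operatorname{vol}N_{-\gamma}(s)\asymp e^{s\rho(\gamma^\vee)},\qquad e^{s\gamma^\vee/2}N_{-\gamma}(s)e^{-s\gamma^\vee/2}\ \text{ stays bounded}.\tag{1.3}$$

Every $x\in G/H$ has the form $k\exp(Y)H$ with $k\in K$ and $Y\in\mathfrak p\cap\mathfrak q$. Put $|x|=|Y|$ and $\Phi(x)=e^{-\rho(Y^+)}$, where $Y^+\in\mathfrak a$ is the dominant conjugate of $Y$. For every $m$ there is a continuous seminorm $p_m$ with
$$|\phi(x)|\le p_m(\phi)\,\Phi(x)(1+|x|)^{-m}\qquad(\phi\in\mathscr C(G/H)).\tag{1.4}$$

A positive $K$-invariant function $\phi$ is called *moderate* if $\phi(gx)\asymp\phi(x)$, uniformly for $g$ in compact sets. Since $\Phi(gH)^{-4}$ is the operator norm of $\bigwedge^{\dim\mathfrak n}\operatorname{Ad}(g\sigma(g)^{-1})$, the powers of $\Phi$ are moderate. Using the Hilbert–Schmidt norm instead, we see that for $s>1$ the function $\Phi^s$ is comparable to a Schwartz function.

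The polar integration formula and Harish-Chandra's estimate for $\Xi$ give, for some $d$ and some compact $\Omega\subseteq G$,
$$\int_{G/H}\Phi^2(1+|x|)^{-d}dx<\infty,\qquad\operatorname{vol}(\Omega x)\gtrsim\Phi(x)^{-2},\qquad\Xi(e^Y)\lesssim\Phi(e^Y)(1+|Y|)^d.\tag{1.5}$$

Finally we recall the wave front lemma [EM]. For every neighborhood $V_H$ of $e$ in $H$ there are a neighborhood $V$ of $e$ in $K$ and a compact $\Omega\subseteq G$ such that $bV\subseteq\Omega\,b\,V_H$ for all $b\in\exp(\mathfrak p\cap\mathfrak q)$. Take $V_H$ bounded. Then for such $b$ and $l\in V$ there is an $h\in V_H$ with
$$\mathsf a(b,ly)=\mathsf a(b,hy)+O(1)\qquad(y\in\mathcal F).\tag{1.6}$$

## 2. Expanding roots

### 2.1. $\mathfrak h$-extreme parabolic subgroups

A *descent* of $Q$ is a complex simple root $\alpha$ with $\sigma\alpha\notin\Sigma(Q)$. Replacing $\Sigma(Q)$ by $s_\alpha\Sigma(Q)$ preserves $\nu$ and the positive real roots, and enlarges $\Sigma(Q)\cap\sigma\Sigma(Q)$. After finitely many such steps we reach a group $Q^-$ without descents. A group without descents is called *$\mathfrak h$-extreme*.

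Let $Q$ be $\mathfrak h$-extreme, and let $I$ be the set of real simple roots. Then $\sigma$ preserves the span of $I$ and maps the other simple roots to positive roots outside this span. Hence it preserves the set of all positive roots outside the span. It follows that the real roots form the standard subsystem $\Sigma_r$ spanned by $I$.

Let $W_r$ be the Weyl group of $\Sigma_r$ and $LU\supseteq Q$ the associated parabolic subgroup. This group is $\sigma$-stable and is defined by $\rho+\sigma\rho\in\mathfrak a_{\mathfrak h}$. With $H_L=H\cap L$ we therefore have $H=(K\cap H)H_L(H\cap U)$.

For indivisible $\beta\in\Sigma_r^+$ put
$$\mathcal T_\beta=\{T\in\mathfrak p\cap\mathfrak h\cap\mathfrak g(\beta):|T|=|\beta^\vee|\}.$$
This set is non-empty exactly when $m_\beta^->0$.

**Definition 2.1.** An indivisible root $\beta\in\Sigma_r^+$ is *expanding* if $m_\beta^->0$ and
$$c_\beta:=\tfrac12(m_\beta^--m_\beta^+-2)+\tfrac14\max_{T\in\mathcal T_\beta}\operatorname{tr}(\sigma\operatorname{ad}T|\mathfrak u)>0 .$$
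Let $\mathcal B$ be the set of expanding roots. For $S\subseteq\mathcal B$ put $\mu_S=\nu+\sum_{\beta\in S}c_\beta\beta$.

The trace in this definition is a character of $\mathfrak h\cap\mathfrak l$. In particular, a component of $\Sigma_r$ of type $G_2$ contains no expanding root: its multiplicities are at most $2$, and its symmetric subalgebras are semisimple.

### 2.2. Cayley transforms

Let $Q$ be $\mathfrak h$-extreme. If $k\in K\cap L$ is adapted, then $\sigma_k=w\sigma$ on $\mathfrak a$ for some $w\in W_r$ with $w^2=1$. Moreover $\mathfrak a_{\mathfrak h}^k=\mathfrak a_{\mathfrak h}\oplus\ker(1+w)$, and $\nu_k=\nu$ on $\mathfrak a_{\mathfrak h}$.

For $T\in\mathfrak p\cap\mathfrak h\cap\mathfrak l$, let $\mathfrak l^T$ be the sum of the positive eigenspaces of $\operatorname{ad}T$ in $\mathfrak l$. Put
$$F(T)=\tfrac12\operatorname{tr}(\sigma\operatorname{ad}T|\mathfrak u\oplus\mathfrak l^T).$$
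This function is invariant under $K\cap H_L$.

**Lemma 2.2.**

(a) *If $w=s_\gamma$ with $\gamma\in\Sigma_r^+$ indivisible, then $\nu_k(\gamma^\vee)=F(\operatorname{Ad}(k)\gamma^\vee)$.*

(b) *If $T\in\mathcal T_\beta$, then $\frac12\operatorname{tr}(\sigma\operatorname{ad}T|\mathfrak l^T)=m_\beta^--m_\beta^+-2$. Thus $2c_\beta=\max_{\mathcal T_\beta}F$.*

(c) *Let $w=s_\gamma$, and suppose that $k$ lies in a Levi subgroup $L_1$ with $A\subseteq L_1\subseteq L$. Then $\operatorname{Ad}(k)\gamma^\vee$ is $K\cap H\cap L_1$-conjugate to an element of $\mathcal T_\beta$, where $\beta$ is conjugate to $\gamma$ under the Weyl group of $L_1$.*

*Proof.* Only roots fixed by $\sigma_k$ contribute to the traces, and in $\Sigma_r$ these are the multiples of $\gamma$. This gives (a). It also shows that in (b) we may replace $\mathfrak l$ by $\mathfrak g(\beta)$.

The elements of $\mathcal T_\beta$ are conjugate up to sign under $K\cap H\cap G(\beta)$. So we may take $T=X-\theta X$, with $X\in\mathfrak g_\beta$ and $\sigma\theta X=-X$. Let $\mathfrak s\simeq\mathfrak{sl}_2$ be generated by $X$ and $\theta X$. It contributes $-1$ to the half trace.

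The orthocomplement of $\mathfrak s$ in $\mathfrak g(\beta)$ is a sum of $\sigma$-stable irreducible $\mathfrak s$-modules of dimension $2j+1\le5$, with zero weight vectors in $\mathfrak k$. Realize such a module by binary forms of degree $2j$. Then $\sigma$ acts as $\varepsilon=\pm1$ times the interchange of the variables $x,y$. For $j\ge1$, the module meets $\mathfrak g_\beta$ in a line on which $\sigma\theta=-\varepsilon$. The form $(x+y)^{j+i}(x-y)^{j-i}$ has $T$-eigenvalue $2i$ and $\sigma$-eigenvalue $\varepsilon(-1)^{j-i}$. So for $j=1,2$ the module contributes $\varepsilon$. The total is $(m_\beta^--1)-m_\beta^+-1$, which proves (b).

For (c), note that $\mathfrak a_1=\mathfrak a\cap[\mathfrak l_1,\mathfrak l_1]$ lies in $\mathfrak q$. The abelian subspace $\operatorname{Ad}(k)(\mathfrak a_1\cap\gamma^\perp)$ of $\mathfrak p\cap\mathfrak q$ is conjugate into $\mathfrak a_1$ by some $l\in K\cap H\cap L_1$. Its image is a hyperplane centralized by $\operatorname{Ad}(lk)\mathfrak g(\gamma)$. Hence this hyperplane is $\mathfrak a_1\cap\beta^\perp$ for some $\beta$, and $\operatorname{Ad}(lk)\mathfrak g(\gamma)=\mathfrak g(\beta)$. Thus $\operatorname{Ad}(lk)\gamma^\vee$ lies in $\mathcal T_\beta$ and is conjugate to $\beta^\vee$. ∎

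**Lemma 2.3.** *Assume that all expanding roots are $\Sigma_r^+$-dominant, and let $\beta\in\mathcal B$. Then $\alpha(\beta^\vee)$ is even for every real root $\alpha$. Consequently, the roots of $W_r\beta$ other than $\pm\beta$ are orthogonal to $\beta$, and each component of $\Sigma_r$ contains at most one expanding root.*

*Proof.* Otherwise there is a real root $\alpha$ with $\alpha(\beta^\vee)=1$. Then $\alpha'=\beta-\alpha$ is a root with the same property.

Suppose $m_\alpha^+>0$. Then $s_\alpha$ is realized in $K\cap H_L$, so one of $\pm s_\alpha\beta$ is expanding. This is impossible, because $\beta$ is the only dominant element of $W_r\beta$. Hence $\sigma\theta=-1$ on $\mathfrak g_\alpha$, and likewise on $\mathfrak g_{\alpha'}$. Then $\sigma\theta=1$ on $\mathfrak g_\beta=[\mathfrak g_\alpha,\mathfrak g_{\alpha'}]$, contradicting $m_\beta^->0$.

The consequences follow because two roots whose two Cartan integers are nonzero and even agree up to sign, and because dominant roots of one component are never orthogonal. ∎

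**Lemma 2.4.** *Let $S\subseteq\mathcal B$ consist of roots from distinct components of $\Sigma_r$. There is an adapted $k\in K\cap L$ such that $kQ\in\overline{HQ/Q}$, $\nu_k=\mu_S$, and $\sigma_k=\sigma\prod_{\beta\in S}s_\beta$ on $\mathfrak a$.*

*Proof.* Choose $T_\beta\in\mathcal T_\beta$ with $F(T_\beta)=2c_\beta$, and $k_\beta\in K\cap G(\beta)$ with $\operatorname{Ad}(k_\beta)\beta^\vee=T_\beta$. The groups $G(\beta)$ commute. Put $k=\prod k_\beta$. Then $\exp(t\sum T_\beta)Q\to kQ$ as $t\to\infty$, and $\nu_k(\beta^\vee)=F(T_\beta)$ as in Lemma 2.2(a). ∎

### 2.3. The criterion

**Theorem 2.5.** *Let $Q=MAN$ be as in Section 1. Let $Q^-$ be any $\mathfrak h$-extreme group obtained from $Q$ by descents, and form $\mathcal B$ and $\mu_S$ for $Q^-$. The following are equivalent.*

(a) *$Q$ is convergent.*

(b) *$\mathcal R_Q\Phi^s(e)<\infty$ for every $s>1$.*

(c) *$\nu$ is $Q$-dominant, and $\mu_S$ is $Q^-$-dominant for every $S\subseteq\mathcal B$.*

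*If these hold, then $\mathcal R_Q:\mathscr C(G/H)\to C^\infty(G/N)$ is continuous, and for suitable $m,n,C$,*
$$a^\rho\,|\mathcal R_Q\phi(ka)|\le C\,p_m(\phi)\,(1+|\log a|)^n\sum_{S\subseteq\mathcal B}a^{\mu_S}\qquad(k\in K,\ a\in A).\tag{2.1}$$

The implication (a)⇒(b) is clear. We prove (c)⇒(a) and (2.1) in Section 4, and (b)⇒(c) in Section 5.

## 3. Radon transforms

### 3.1. Integral formulas

For moderate $\phi$ put
$$\mathcal A_Q\phi(Z)=e^{\rho(Z)}\mathcal R_Q\phi(e^Z)\in(0,\infty]\qquad(Z\in\mathfrak a).$$
A bounded change of $Z$ changes this function by a bounded factor. By (1.1),
$$\mathcal A_Q\phi(Z+Z')=e^{\nu(Z')}\mathcal A_Q\phi(Z)\qquad(Z'\in\mathfrak a_{\mathfrak h}).\tag{3.1}$$

**Lemma 3.1.** *Let $Q'$ be obtained from $Q$ by the descent $\alpha$. Then*
$$\mathcal A_Q\phi(Z)\asymp\int_0^\infty\mathcal A_{Q'}\phi(Z-s\alpha^\vee)\,ds .$$

*Proof.* Write $N=N_\alpha N_1$ and $N'=N_{-\alpha}N_1$. Then $N\cap H\subseteq N_1$, whereas $N'\cap H$ surjects onto $N'/N_1$. Thus $N'/N'\cap H=N_1/N_1\cap H$, and $\mathcal R_Q\phi(g)=\int_{N_\alpha}\mathcal R_{Q'}\phi(gn)\,dn$. With primes referring to $Q'$, this gives
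$$\mathcal A_Q\phi(Z)=\int_{N_\alpha}\mathcal A_{Q'}\phi(Z+\mathsf a'(n))\,e^{-\rho'(\mathsf a'(n))}\,dn .$$
Now apply (1.3) to the $Q'$-simple root $-\alpha$. ∎

Put $\mathcal O=HQ/Q$. The function $\omega(hQ)=\operatorname{pr}_{\mathfrak q}\mathsf a(h)$ is well defined on $\mathcal O$. By (1.1), for $\mu\in\nu+\mathfrak a_{\mathfrak q}$ the function $h\mapsto e^{-(\mu+\rho)\mathsf a(h)}$ defines a smooth positive density $\eta_\mu$ on $\mathcal O$. We view it as a measure on $\mathcal F$, possibly infinite. It satisfies
$$d\eta_\mu(hy)=e^{-(\mu+\rho)\mathsf a(h,y)}d\eta_\mu(y),\qquad d\eta_\mu=e^{-(\mu-\nu)(\omega)}d\eta_\nu.\tag{3.2}$$

For $Z\in\mathfrak a_{\mathfrak q}$ and $r>0$, let $\chi$ be the indicator function of the ball of radius $r$ about $Z$ in $\mathfrak a_{\mathfrak q}$, and define
$$\kappa_{Z,r}(gH)=\int_{\mathcal O}\chi\big(\operatorname{pr}_{\mathfrak q}\mathsf a(g,y)+\omega(y)\big)\,e^{-(\nu+\rho)\mathsf a(g,y)}\,d\eta_\nu(y).$$
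Integrate the density $\phi(gH)\chi(\operatorname{pr}_{\mathfrak q}\mathsf a(g))e^{-(\nu+\rho)\mathsf a(g)}$ over $G/H\cap Q$, once through $G/H$ and once through the Iwasawa decomposition. For moderate $\phi$ and fixed $r$ this yields
$$\mathcal A_Q\phi(Z)\asymp\int_{G/H}\phi\,\kappa_{Z,r}\,dx.\tag{3.3}$$

**Lemma 3.2.** *Let $E\subseteq\mathcal F$ be compact and $E'$ a neighborhood of $E$. Uniformly for bounded $\mu$ and for $b\in\exp(\mathfrak p\cap\mathfrak q)$,*
$$\int_Ee^{-\rho(\mathsf a(b,y))}d\eta_\mu(y)\lesssim\eta_\mu(E')\,\Xi(b).$$

*Proof.* Choose $V_H$ with $V_H^{-1}E\subseteq E'$, and write $f(y)$ for the integrand. For $l\in V$, let $h$ be as in (1.6). By (3.2),
$$\int_Ef\,d\eta_\mu\asymp\int_{h^{-1}E}f(hy)\,d\eta_\mu(y)\lesssim\int_{E'}f(ly)\,d\eta_\mu(y).$$
Integrate over $l\in V$ and use $\int_Kf(ly)\,dl=\Xi(b)$. ∎

### 3.2. Behavior at the boundary of the orbit

For each $H$-orbit in $\overline{\mathcal O}\setminus\mathcal O$ choose a point $kQ$ with $k$ adapted. We call $Z\in\mathfrak a^k_{\mathfrak h}$ *contracting* if it is positive on $\Sigma(Q)\cap\sigma_k\Sigma(Q)$. These elements form an open cone in $\mathfrak a_{\mathfrak h}^k$, which contains $\rho+\sigma_k\rho$.

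**Lemma 3.3.**

(a) *Let $\mathcal U\supseteq\mathcal O$ be open in $\overline{\mathcal O}$ and $H$-invariant. Choose a contracting $Z_k$ for each orbit in $\mathcal U\setminus\mathcal O$. Then $\eta_\mu$ is finite on the compact subsets of $\mathcal U$ if and only if $(\mu-\nu_k)(Z_k)>0$ for all these orbits. In that case, for compact $E\subseteq\mathcal U$ and bounded $\mu$,*
$$\eta_\mu(E)\lesssim\prod_k\big(1+(\mu-\nu_k)(Z_k)^{-1}\big).$$

(b) *Let $Z$ be contracting at $kQ\in\overline{\mathcal O}\setminus\mathcal O$. Every neighborhood of $kQ$ contains sets $E_t\subseteq\mathcal O$, $t\ge0$, such that $\eta_\nu(E_t)\asymp e^{t(\nu_k-\nu)(Z)}$ and $\omega=t\operatorname{pr}_{\mathfrak q}Z+O(1)$ on $E_t$.*

*Proof.* Translate by $k^{-1}$, so that the boundary point is $eQ$. Let $\mathfrak h',\mathfrak q'$ be the eigenspaces of $\sigma_k$. Put $\mathfrak s=\theta\mathfrak n\cap\mathfrak q'$, the orthocomplement of $\mathfrak h'+\operatorname{Lie}Q$ in $\mathfrak g$. Let $\mathfrak t$ be the orthocomplement of $\mathfrak h'\cap\operatorname{Lie}Q$ in $\mathfrak h'$. Then
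$$\Psi(T,S)=\exp T\exp S\cdot Q$$
is a chart on a product of small balls $B_{\mathfrak t}\times B_{\mathfrak s}$. The boundary orbit corresponds to $S=0$, and $\mathcal O$ corresponds to $B_{\mathfrak t}\times\mathcal O_{\mathfrak s}$ for a non-empty submanifold $\mathcal O_{\mathfrak s}$.

Dividing the density $\Psi^*\eta_\mu$ by $dT$ along $T=0$ gives a density $\eta^{\mathfrak s}_\mu$ on $\mathcal O_{\mathfrak s}$. We have $\Psi^*\eta_\mu\asymp dT\otimes\eta_\mu^{\mathfrak s}$. Indeed, the quotient is the product of the cocycle in (3.2) and a Jacobian which is continuous and nonzero on the whole chart.

Let $Z$ be contracting. The map $\Psi$ is equivariant for $e^{tZ}$, and $e^{t\operatorname{ad}Z}$ contracts $\mathfrak s$. By (1.1), its determinant on $\mathfrak t$ is $e^{-t(\rho+\nu_k)(Z)}$. Moreover $\mathsf a(e^{tZ},\exp S\cdot Q)=tZ+O(1)$ for $S\in B_{\mathfrak s}$ and $t\ge0$. So (3.2) gives
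$$\eta^{\mathfrak s}_\mu(e^{t\operatorname{ad}Z}E)\asymp e^{-t(\mu-\nu_k)(Z)}\,\eta_\mu^{\mathfrak s}(E)\qquad(E\subseteq B_{\mathfrak s}).$$

Take for $E$ the shell $B_{\mathfrak s}\setminus e^{\operatorname{ad}Z}B_{\mathfrak s}$. The mass of the chart is then comparable to
$$\eta_\mu^{\mathfrak s}(E)\sum_{j\ge0}e^{-j(\mu-\nu_k)(Z)},\qquad\text{with }\eta_\mu^{\mathfrak s}(E)>0.$$
The closure of $\Psi(B_{\mathfrak t}\times E)$ meets only orbits of larger dimension. So (a) follows by descending induction on the dimension of the orbit.

For (b), take $E_t=\Psi(B_{\mathfrak t}\times e^{t\operatorname{ad}Z}E_0)$, with $E_0\subseteq\mathcal O_{\mathfrak s}$ compact and of positive measure. Then use $\omega(hy)=\omega(y)+\operatorname{pr}_{\mathfrak q}\mathsf a(h,y)$. ∎

## 4. Convergence

For dominant $\mu\in\mathfrak a$ define the closed set
$$\mathcal F_\mu=\{kQ:k\in K,\ \operatorname{Ad}(k)\mu\in\mathfrak h\}.$$

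**Lemma 4.1.** *The set $\mathcal F_\mu$ is $H$-invariant. For $y$ in a neighborhood of $\mathcal F_\mu$ and all $b\in\exp(\mathfrak p\cap\mathfrak q)$, we have $\mu(\mathsf a(b,y))\ge-C$.*

*Proof.* Let $kQ\in\mathcal F_\mu$, and let $P\supseteq kQk^{-1}$ be the parabolic subgroup defined by $\operatorname{Ad}(k)\mu\in\mathfrak p\cap\mathfrak h$. Then $H=(K\cap H)(H\cap P)$, and $K\cap P$ centralizes $\operatorname{Ad}(k)\mu$. This gives the invariance.

Let $Y\in\mathfrak p\cap\mathfrak q$. Since $\mu$ is dominant, $t\mapsto\mu(\mathsf a(e^{tY}k))$ is a non-negative combination of functions $\log\|e^{tY}kv\|$, with $v$ a highest weight vector. So it is convex. It vanishes at $0$, and so does its derivative $\langle Y,\operatorname{Ad}(k)\mu\rangle$. Hence $\mu(\mathsf a(b,y))\ge0$ on $\mathcal F_\mu$. By (1.6), the bound extends to $V\mathcal F_\mu$ up to a constant. ∎

In the next two lemmas $Q$ is $\mathfrak h$-extreme and satisfies Theorem 2.5(c). In particular, the expanding roots are $\Sigma_r^+$-dominant.

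We have $\overline{\mathcal O}=(K\cap H)\overline{H_LQ/Q}$. So every orbit in $\overline{\mathcal O}\setminus\mathcal O$ contains a point $kQ\in\overline{H_LQ/Q}$ with $k\in K\cap L$ adapted. Write $\sigma_k=w\sigma$ on $\mathfrak a$. Then $w\ne1$, for otherwise $H_LkQ/Q$ would be open in $LQ/Q$ and hence equal to $H_LQ/Q$.

**Lemma 4.2.** *Suppose that $w=s_\gamma$, with $\gamma\in\Sigma_r^+$ indivisible, and that $\nu_k(\gamma^\vee)>0$. Then $\gamma\in\mathcal B$ and $\nu_k(\gamma^\vee)\le2c_\gamma$.*

*Proof.* By Lemma 2.2 there is an expanding root $\beta\in W_r\gamma$ with $\nu_k(\gamma^\vee)\le2c_\beta$. Suppose $\gamma\neq\beta$. Then $\gamma\perp\beta$ by Lemma 2.3, so $\operatorname{Ad}(k)\beta^\vee\in\mathfrak q$.

Let $P\supseteq Q\cap L$ be the parabolic subgroup of $L$ defined by $\beta$. It is opposite to $\sigma_kP$, so $H_LkP$ is open in $L$. Since $kQ\in\overline{H_LQ/Q}$, we can write $k=hp$ with $h\in H_L$ and $p\in P$. Now $\operatorname{Ad}(p)\beta^\vee-\beta^\vee\in\mathfrak n_P\cap\mathfrak q=0$. Thus $\operatorname{Ad}(k)\beta^\vee=\operatorname{Ad}(h)\beta^\vee$.

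Elements of $\mathfrak p$ that are conjugate under $H_L$ are conjugate under $K\cap H_L$. So we may assume that $k$ lies in $L_1=Z_L(\beta^\vee)$. Lemma 2.2(c), applied to $L_1$, now gives an expanding root in $W_r\gamma$ orthogonal to $\beta$. This contradicts Lemma 2.3. ∎

**Lemma 4.3.** *Let $S\subseteq\mathcal B$ and $\mathcal U_S=\overline{\mathcal O}\setminus\bigcup_{\beta\in\mathcal B\setminus S}\mathcal F_{\mu_{\{\beta\}}}$. Let $\lambda\in\mathfrak a_{\mathfrak q}$ be positive on $\Sigma_r^+$. For compact $E\subseteq\mathcal U_S$ there is an $n$ with*
$$\eta_{\mu_S+\epsilon\lambda}(E)\lesssim\epsilon^{-n}\qquad(0<\epsilon\le1).$$

*Proof.* The set $\mathcal U_S$ contains $\mathcal O$, because $\mu_{\{\beta\}}\notin\mathfrak h$. Let $D\subseteq\nu+\mathfrak a_{\mathfrak q}$ be the set of $\mu$ for which $\eta_\mu$ is finite on the compact subsets of $\mathcal U_S$. By Lemma 3.3(a), $D$ is the open polyhedron given by the inequalities $(\mu-\nu_k)(Z_k)>0$, for *any* choice of contracting $Z_k$.

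Let $\Gamma$ be the open convex set of all $\mu_S+\lambda$ with $\lambda$ as in the statement. We claim that $\Gamma\subseteq D$.

Take $Z_k=\rho+\sigma_k\rho$, and let $\rho_r$ be the projection of $\rho$ to the span of $\Sigma_r$. Then $\rho_r(Z_k)=\langle\rho_r,\rho_r-w\rho_r\rangle>0$. So $\mu_S+t\rho_r\in\Gamma\cap D$ for large $t$.

If the claim fails, $\Gamma$ therefore meets a facet of $D$ in an open piece of a hyperplane $(\mu-\nu_k)(Z_k)=0$. For $\mu$ in this piece, $\mu-\nu_k$ is non-negative on the open cone of contracting elements and vanishes at the point $Z_k$ of that cone. Hence $\mu=\nu_k$ on $\mathfrak a_{\mathfrak h}^k$. As this holds on an open piece of a hyperplane, $\ker(1+w)$ is one-dimensional. Thus $w=s_\gamma$, and
$$\nu_k(\gamma^\vee)=\mu(\gamma^\vee)>\mu_S(\gamma^\vee)\ge0 .$$
By Lemma 4.2, $\gamma\in\mathcal B$. Since $\sigma_k$ fixes $\nu$ and $\gamma$, the point $kQ\in\mathcal U_S$ lies in $\mathcal F_{\mu_{\{\gamma\}}}$. So $\gamma\in S$, and $\mu_S(\gamma^\vee)=2c_\gamma\ge\nu_k(\gamma^\vee)$. This contradiction proves the claim.

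The functions $\epsilon\mapsto(\mu_S+\epsilon\lambda-\nu_k)(Z_k)$ are affine and positive for all $\epsilon>0$. They are therefore $\gtrsim\epsilon$, and Lemma 3.3(a) gives the estimate. ∎

**Proposition 4.4.** *Let $Q$ satisfy Theorem 2.5(c), and let $\lambda\in\mathfrak a_{\mathfrak q}$ be positive on $\Sigma(Q)\setminus\sigma\Sigma(Q)$. There are $c,n>0$ such that*
$$\mathcal A_Q\Phi^{1+c\epsilon}(Z)\lesssim\epsilon^{-n}\sum_{S\subseteq\mathcal B}e^{(\mu_S+\epsilon\lambda)(Z)}\qquad(Z\in\mathfrak a,\ 0<\epsilon\le1).$$

*Proof.* First let $Q$ be $\mathfrak h$-extreme. By (3.1) we may take $Z\in\mathfrak a_{\mathfrak q}$. Let $y_0\in\overline{\mathcal O}$, and put $S=\{\beta:y_0\in\mathcal F_{\mu_{\{\beta\}}}\}$. Since $\overline{\mathcal O}\subseteq\mathcal F_\nu$, we have $y_0\in\mathcal U_S\cap\mathcal F_{\mu_S}$.

Let $E$ be a small compact neighborhood of $y_0$. Put $\mu=\mu_S+\epsilon\lambda$ and $b=e^Y$, with $Y\in\mathfrak p\cap\mathfrak q$. We use $\chi(Z')\lesssim e^{(\mu-\nu)(Z-Z')}$ and (3.2). The contribution of $E$ to $\kappa_{Z,1}(b)$ is then
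$$\lesssim e^{\mu(Z)}\int_Ee^{-(\mu+\rho)\mathsf a(b,y)}d\eta_\mu(y)\lesssim e^{\mu(Z)}e^{\epsilon|\lambda||Y|}\,\epsilon^{-n}\,\Xi(b).$$
The second estimate uses Lemma 4.1, the inequality $|\mathsf a(b,y)|\le|Y|$, and Lemmas 3.2 and 4.3. Finitely many sets $E$ cover $\overline{\mathcal O}$. Since $|\log\Phi(x)|\asymp|x|$, the assertion follows from (3.3) and (1.5), after increasing $n$.

In general, let $\alpha$ be one of the descents leading from $Q$ to $Q^-$. Then $\alpha,-\sigma\alpha\in\Sigma(Q)$, so the dominance of $\nu$ gives $\nu\perp\alpha$. Also $-\alpha,-\sigma\alpha\in\Sigma(Q^-)$. The dominant element $\mu_S$ is non-negative on these two roots and vanishes on their sum, so $\mu_S\perp\alpha$. Hence $(\mu_S+\epsilon\lambda)(\alpha^\vee)=\epsilon\lambda(\alpha^\vee)>0$. By Lemma 3.1, undoing each descent costs a factor $O(\epsilon^{-1})$. ∎

*Proof of Theorem 2.5,* (c)⇒(a). Apply Proposition 4.4 with $\lambda=\rho-\sigma\rho$. For $t=1+|Z|$ we have
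$$\Phi(x)(1+|x|)^{-m}\lesssim t^m\int_0^{1/t}\Phi(x)^{1+c\epsilon}\epsilon^{m-1}d\epsilon .$$
For $m>n$ it follows that
$$\mathcal A_Q\big(\Phi\,(1+|\cdot|)^{-m}\big)(Z)\lesssim t^n\sum_Se^{\mu_S(Z)}.$$
By (1.4) this proves (a) and (2.1). Smoothness and continuity follow by dominated convergence. ∎

## 5. Divergence

We call $\xi\in\mathfrak a$ *attainable* at $y_0\in\mathcal F$ by $Y\in\mathfrak p\cap\mathfrak q$ if for every neighborhood $\mathcal V$ of $y_0$ there is a $C$ with
$$\operatorname{vol}\{y\in\mathcal V:|\mathsf a(e^{tY},y)-t\xi|\le C\}\ge C^{-1}e^{t\rho(\xi)}\Phi(e^{tY})\qquad(t\ge0).$$
Let $P_Y$ be the parabolic subgroup whose Lie algebra is the sum of the non-positive eigenspaces of $\operatorname{ad}Y$.

**Lemma 5.1.** *Let $l\in K$ satisfy $\xi_0=\operatorname{Ad}(l)^{-1}Y\in\mathfrak a$ and $y_0\in\overline{P_YlQ/Q}$. Then $\xi_0$ is attainable at $y_0$ by $Y$. So is $\xi_0+s\gamma^\vee$, if $\gamma$ is simple and $0<s\le-\gamma(\xi_0)$.*

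*Proof.* Choose $p\in P_Y$ with $plQ$ in the interior of $\mathcal V$. For $y=pl\bar nQ$, with $\bar n\in\theta N$ small,
$$\mathsf a(e^{tY},y)=t\xi_0+\mathsf a(e^{t\xi_0}\bar ne^{-t\xi_0})+O(1).$$
The small $\bar n$ for which $e^{t\xi_0}\bar ne^{-t\xi_0}$ is bounded have volume
$$\asymp\prod_{\alpha>0}\min(1,e^{t\alpha(\xi_0)})^{m_\alpha}=e^{t\rho(\xi_0)}\Phi(e^{tY}).$$
This proves the first assertion.

For the second, write $\bar n=\bar u\,\bar n_\gamma$, with $\bar n_\gamma\in N_{-\gamma}$ and $\bar u$ in the group of the other negative roots. Impose the same condition on $\bar u$, and require $e^{t\xi_0}\bar n_\gamma e^{-t\xi_0}\in N_{-\gamma}(ts-C_0)$. By (1.3), $\bar n_\gamma$ is small when $C_0$ is large, and the volume gains the factor $e^{ts\rho(\gamma^\vee)}$. ∎

**Proposition 5.2.** *Let $k$ be adapted. Assume either that $k=e$ and $Z=0$, or that $kQ\in\overline{\mathcal O}\setminus\mathcal O$ and $Z$ is contracting. If $\xi$ is attainable at $kQ$ by $Y$, then for moderate $\phi$,*
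$$\mathcal A_Q\phi(t(\xi+Z))\gtrsim e^{t\nu_k(Z)}\,\phi(e^{tY})\,\Phi(e^{tY})^{-1}\qquad(t\ge0).$$
*Moreover, uniformly for $Y\in\mathfrak a_{\mathfrak q}$,*
$$\mathcal A_Q\phi(Y)\gtrsim\phi(e^Y)\,\Phi(e^Y)^{-1}.\tag{5.1}$$

*Proof.* Let $V$ be as in the wave front lemma. Choose a neighborhood $\mathcal V$ of $kQ$ so small that $\operatorname{vol}\{l\in V:ly\in E\}\gtrsim\operatorname{vol}E$ for all $y\in\mathcal V$ and $E\subseteq\mathcal V$. Let $E_t\subseteq\mathcal V$ be as in Lemma 3.3(b). In the first case take instead a fixed compact neighborhood of $eQ$ in $\mathcal O$.

Put $b=e^{tY}$ and $Z_t=t\operatorname{pr}_{\mathfrak q}(\xi+Z)$. Restrict the integral defining $\kappa$ to $E_t$ and use attainability. For large $r$ this gives
$$\int_V\kappa_{Z_t,r}(bl)\,dl\gtrsim e^{t(\nu_k-\nu)(Z)}e^{-t\nu(\xi)}\Phi(b).$$
For $g$ in a compact set we have $\kappa_{Z_t,r}(gx)\lesssim\kappa_{Z_t,r+C}(x)$. By the wave front lemma, the same lower bound therefore holds for $\kappa_{Z_t,r'}$ on all of $\Omega bH$, with $r'$ fixed. Now apply (3.3), (1.5) and (3.1).

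For (5.1) take $k=l=p=e$ and $\xi=Y$ in the above and in Lemma 5.1. None of the constants then depends on $Y$. ∎

**Lemma 5.3.** *Let $\alpha$ be a simple root with $\nu(\alpha^\vee)<0$, and put $j=\langle\sigma\alpha,\alpha^\vee\rangle$. If $j=1$, assume that $Q$ is $\mathfrak h$-extreme. Then $\alpha^\vee+\sigma\alpha^\vee$ is attainable at $eQ$.*

*Proof.* The root $\alpha$ is not real. Positive multiples of attainable vectors are attainable.

Suppose that $\alpha$ is imaginary. By (1.2) there is a nonzero $X\in\mathfrak g_\alpha\cap\mathfrak q$. After scaling, $Y=X-\theta X$ equals $\operatorname{Ad}(l)\alpha^\vee$ for some $l\in K\cap G(\alpha)$. The set $lN_{-\alpha}Q/Q\subseteq P_YlQ/Q$ is dense in $G(\alpha)Q/Q$. So $\alpha^\vee$ is attainable by Lemma 5.1.

Suppose that $\alpha$ is complex and $j\le0$. Take $Y=\sigma\alpha^\vee-\alpha^\vee$, so that $-\alpha(Y)=2-j\ge2$. Apply Lemma 5.1 with $l=e$, $\gamma=\alpha$ and $s=2$.

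Finally, suppose that $j=1$. Then $\beta=\sigma\alpha-\alpha$ is a positive real root of the same length as $\alpha$. For every real root $\gamma$ we have $\langle\beta,\gamma\rangle=-2\langle\alpha,\gamma\rangle$, so both Cartan integers of $\beta$ and $\gamma$ are even. Hence $\beta$ is orthogonal to all real roots other than $\pm\beta$. Since $\Sigma_r$ is standard, $\beta$ is simple.

Take $Y=-\beta^\vee$, and let $l$ represent $s_{\sigma\alpha}$. Then $N_{\sigma\alpha}\subseteq P_Y$, so $eQ\in\overline{P_YlQ/Q}$, and $\xi_0=\alpha^\vee$. Lemma 5.1, with $\gamma=\beta$ and $s=\frac12$, shows that $\alpha^\vee+\frac12\beta^\vee=\frac12(\alpha^\vee+\sigma\alpha^\vee)$ is attainable. ∎

*Proof of Theorem 2.5,* (b)⇒(c). First let $Q$ be $\mathfrak h$-extreme. Let $S\subseteq\mathcal B$ consist of roots from distinct components of $\Sigma_r$. Let $\alpha$ be a simple root with $\langle\alpha,\beta\rangle<0$ for all $\beta\in S$. Assume one of the following:

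(i) $S=\{\beta\}$ and $\alpha$ is real;

(ii) all roots in $S$ are $\Sigma_r^+$-dominant, where $S=\emptyset$ is allowed.

We claim that $\mu_S(\alpha^\vee)\ge0$. Suppose not, and take $k$ as in Lemma 2.4, with $k=e$ if $S=\emptyset$. In case (i),
$$\langle\sigma_k\alpha,\alpha^\vee\rangle=-2+\alpha(\beta^\vee)\beta(\alpha^\vee)\ne1,$$
since type $G_2$ does not occur. In case (ii), $Q$ has no descents with respect to $\sigma_k$. So Lemma 5.3, applied to $\sigma_k$, shows that $\xi=\alpha^\vee+\sigma_k\alpha^\vee$ is attainable at $kQ$ by some $Y\in\mathfrak p\cap\mathfrak q$. We have $\nu_k(\xi)<0$.

Modulo $\mathfrak a_{\mathfrak h}$, the vector $-\xi$ is a combination of the $\beta^\vee$, $\beta\in S$, with positive coefficients. If $S\neq\emptyset$, then $Z=-\xi+Z'$ is therefore contracting when $Z'$ is a large multiple of $\rho+\sigma\rho$. If $S=\emptyset$, take $Z=0$ and $Z'=\xi$. In both cases Proposition 5.2 and (3.1) give
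$$\mathcal A_Q\Phi^{1+\epsilon}(0)\gtrsim e^{-t\nu_k(\xi)}\Phi(e^{tY})^\epsilon\qquad(t\ge0).$$
For small $\epsilon$ the right side is unbounded, contrary to (b). This proves the claim.

Case (i) shows that every expanding root is $\Sigma_r^+$-dominant. By Lemma 2.3 the expanding roots then lie in distinct components. Now let $S\subseteq\mathcal B$ and a simple root $\alpha$ be arbitrary. Case (ii), applied to $\{\beta\in S:\langle\alpha,\beta\rangle<0\}$, gives $\mu_S(\alpha^\vee)\ge0$.

For general $Q$ we use induction on the number of descents leading to $Q^-$. Let $\alpha$ be the first one, leading to $Q'$. By Lemma 3.1, $Q'$ satisfies (b), hence (c). In particular $\nu(\alpha^\vee)\le0$, and it remains to show equality. By (3.1) and (5.1),
$$\mathcal A_{Q'}\Phi^{1+\epsilon}(-s\alpha^\vee)\gtrsim e^{-s\nu(\alpha^\vee)-C\epsilon s}\qquad(s\ge0).$$
By Lemma 3.1 the left side is integrable in $s$ for every $\epsilon>0$. Hence $\nu(\alpha^\vee)=0$. ∎

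## 6. $\mathfrak h$-compatible parabolic subgroups

From now on $\mathfrak a_{\mathfrak q}$ is maximal abelian in $\mathfrak p\cap\mathfrak q$. The imaginary root spaces then lie in $\mathfrak h$. So $\nu$ is the element $\rho_{Q,\mathfrak h}$ of [BK], and $Q$ is *$\mathfrak h$-compatible* precisely when $\nu$ is $Q$-dominant.

**Theorem 6.1.** *$Q$ is convergent if and only if it is $\mathfrak h$-compatible and every indivisible $\beta\in\Sigma_r^+$ with $m_\beta^->m_\beta^++2$ is $\Sigma_r^+$-dominant.*

If $Q$ is $\mathfrak h$-compatible, then so is $Q^-$, because each descent is orthogonal to $\nu$. The theorem therefore follows from Theorem 2.5 and the next two lemmas.

In both lemmas $Q$ is $\mathfrak h$-extreme and $\mathfrak h$-compatible. Given $\beta$ with $m_\beta^->0$, we choose $k\in K\cap G(\beta)$ such that $\operatorname{Ad}(k)\beta^\vee$ maximizes $F$ on $\mathcal T_\beta$. Primes refer to $\sigma'=\sigma_k$. Thus $\nu'=\nu+c_\beta\beta$ and $\mathfrak a'_{\mathfrak q}=\mathfrak a_{\mathfrak q}\cap\beta^\perp$.

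**Lemma 6.2.** *An indivisible root $\beta\in\Sigma_r^+$ is expanding if and only if $m_\beta^->m_\beta^++2$.*

*Proof.* We may assume $m_\beta^->0$. The root $\beta$ is simple in the system $\Sigma'$ of $\sigma'$-imaginary roots. By Lemma 2.2(b), $d'_\beta+2d'_{2\beta}=m_\beta^--m_\beta^+-2$. If $\mathfrak g_\beta+\mathfrak g_{2\beta}$ meets $\mathfrak h'$ nontrivially, this number equals $2c_\beta$ by (1.2), and we are done. Otherwise it is negative, and we must show that $c_\beta\le0$.

Write $\nu'=2\rho_1-\rho_2$. Here $\rho_2$ is the half sum of $\Sigma'^+$ with multiplicities $m_\gamma$, and $\rho_1$ is the half sum with multiplicities $\dim(\mathfrak g_\gamma\cap\mathfrak h')$. The latter multiplicities are those of the root system $\Sigma_1$ of $Z_{\mathfrak h'}(\mathfrak a'_{\mathfrak q})$.

Suppose $c_\beta>0$. Then $\rho_1(\beta^\vee)>0$, so $j=\beta(\gamma^\vee)>0$ for some simple root $\gamma$ of $\Sigma_1$. This root is not proportional to $\beta$, and $\nu'(\gamma^\vee)\ge jc_\beta>0$. The root $\beta_1=-s_\gamma\beta=j\gamma-\beta$ is positive. Since $s_\gamma$ is realized in $K\cap H'$, we have $\mathfrak g_{\beta_1}\subseteq\mathfrak q'$.

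Let $j$ be odd. Then $2\gamma\notin\Sigma$ and $m_\gamma\le m_\beta$. Indeed, for $j=1$ a nonzero element of $\mathfrak g_{-\beta}$ maps $\mathfrak g_\gamma$ injectively into $\mathfrak g_{\beta_1}$, and for $j=3$ the type is $G_2$, where all multiplicities agree. The positive roots $\gamma,\beta,\beta_1$ are made negative by $s_\gamma$. Hence $\rho_2(\gamma^\vee)\ge m_\gamma+jm_\beta\ge2m_\gamma\ge2\rho_1(\gamma^\vee)$. This contradicts $\nu'(\gamma^\vee)>0$.

Let $j=2$. Then $\beta_1\perp\beta$. Either $\beta+\beta_1=2\gamma$ is not a root, or the type is $BC$ and $m_{\beta_1}>m_{2\gamma}$, by the tables in [He, Ch. X]. So there are commuting nonzero $X\in\mathfrak g_\beta$ and $X_1\in\mathfrak g_{\beta_1}$. By $\mathfrak{sl}_2$-theory also $[\theta X,X_1]=0$. Now $\mathfrak a'_{\mathfrak q}$, $X-\theta X$ and $X_1-\theta X_1$ span an abelian subspace of $\mathfrak p\cap\mathfrak q'$ of dimension $\dim\mathfrak a_{\mathfrak q}+1$. This contradicts maximality. ∎

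**Lemma 6.3.** *If all expanding roots are $\Sigma_r^+$-dominant, then every $\mu_S$ is dominant.*

*Proof.* Suppose that $\mu_S(\alpha^\vee)<0$ for a simple root $\alpha$. Then $\alpha$ is complex, and $j=-\alpha(\beta^\vee)>0$ for some $\beta\in S$. Put $\bar\alpha=\operatorname{pr}_{\mathfrak q}\alpha$.

For nonzero $X\in\mathfrak g_\alpha$, the vector $X+\sigma\theta X$ is a nonzero $\sigma\theta$-fixed root vector for $\bar\alpha$. So the reflection $s_{\bar\alpha}$ of $\mathfrak a_{\mathfrak q}$ is realized in $K\cap H$. After multiplication by an element of $Z_{K\cap H}(\mathfrak a_{\mathfrak q})$, its representative normalizes $\mathfrak a$. By Lemma 6.2, $\beta_2=s_{\bar\alpha}\beta$ is expanding up to sign.

*Case $\beta_2\ne-\beta$.* By Lemma 2.3, $\beta$ and $\beta_2$ lie in different components of $\Sigma_r$, and so $\bar\alpha=\frac j2(\beta_2-\beta)$. From $|\alpha|^2>|\bar\alpha|^2=j^2|\beta|^2/2$ we get $0<-\beta(\alpha^\vee)<2/j$. Hence $j=1$, $|\alpha|=|\beta|$ and $\alpha\perp\sigma\alpha$. Thus $\alpha,\beta,-\sigma\alpha$ have Dynkin diagram $A_3$.

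The roots in their span form a system of type $A_3$. Indeed, in types $B_3$, $C_3$ and $BC_3$ a multiple of $\beta+\beta_2$ would be a real root connecting $\beta$ and $\beta_2$. As $m_\beta\ge3$, the corresponding simple algebra is $\mathfrak{sl}(4,\mathbb H)$.

The automorphism $\sigma\theta$ reverses the diagram. So it interchanges the left and right actions of $\mathfrak{sp}(1)$ on $\mathfrak g_\beta\simeq\mathbb H$, and it has determinant $-1$ there. Then $m_\beta^--m_\beta^+\le2$, a contradiction.

*Case $\beta_2=-\beta$.* Now $\alpha$ is $\sigma'$-imaginary and orthogonal to the other roots of $S$, so $\nu'(\alpha^\vee)<0$. By (1.2) there is a nonzero $X\in\mathfrak g_\alpha\cap\mathfrak q'$.

Consider the maximal abelian subspaces $\alpha^\perp\oplus\mathbb R(X-\theta X)$ and $\operatorname{Ad}(k)^{-1}\mathfrak a$ of $\mathfrak p$. Each meets $\mathfrak p\cap\mathfrak q'$ in a maximal abelian subspace containing $\mathfrak a'_{\mathfrak q}$. They are therefore conjugate under $Z_{K\cap H'}(\mathfrak a'_{\mathfrak q})$. Each has, up to sign, a single indivisible real root vanishing on $\mathfrak a'_{\mathfrak q}$. So the pairs $(\mathfrak g(\alpha),\sigma')$ and $(\mathfrak g(\beta),\sigma')$ are isomorphic. It follows that $d'_\alpha+2d'_{2\alpha}=m_\beta^--m_\beta^+-2>0$. Then (1.2) gives $\nu'(\alpha^\vee)>0$, a contradiction. ∎

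**Example 6.4.**

(a) If the split rank is one, or if all real roots have multiplicity at most $2$, then convergence is equivalent to $\mathfrak h$-compatibility.

(b) For $\mathrm{SL}(n,\mathbb H)/\mathrm{Sp}(p,q)$ with $n\ge3$ and $pq\ne0$, all roots are real and some have $m^-=4$. By Lemma 2.3, no minimal $\sigma\theta$-stable parabolic subgroup is convergent.

(c) For $\mathrm{SO}(p,q)_e/\mathrm{SO}(p-1,1)_e\times\mathrm{SO}(1,q-1)_e$ with $p\ge2$ and $q\ge p+3$, all roots are real and the type is $B_p$. Exactly one positive short root $e_j$ is expanding, and $j$ depends on the open $H$-orbit of $Q$. The group $Q$ is convergent if and only if $j=1$.

## 7. Cusp forms and discrete series representations

In this section we assume that **no indivisible real root satisfies $m_\beta^->m_\beta^++2$**. Then every $\mathfrak h$-compatible $Q$ is convergent and has $\mathcal B=\emptyset$. Let $\tau$ be a finite dimensional unitary representation of $K$.

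We first consider the $\tau$-spherical Harish-Chandra transform $\mathcal H_{Q,\tau}$ of [BK, Def. 6.1]. Its components are the normalized Radon transforms for the conjugates $Q^v$, $v\in\mathscr W$. For the following statement $H$ is essentially connected, as in [BK].

**Theorem 7.1.** *If $Q$ is $\mathfrak h$-compatible, the kernel of $\mathcal H_{Q,\tau}$ in $\mathscr C(G/H:\tau)$ is the orthocomplement of the most continuous part.*

*Proof.* Let $P_0$ be a minimal $\sigma\theta$-stable parabolic subgroup containing $A$ with $\Sigma(Q)\setminus\sigma\Sigma(Q)\subseteq\Sigma(P_0)$. For $\phi\in C_c^\infty(G/H:\tau)$, Proposition 4.4 applied to the $Q^v$ gives $\|\mathcal H_{Q,\tau}\phi(a)\|\le C_\lambda a^\lambda$ for every $\lambda$ in the open chamber of $P_0$.

The Laplace transform of $\mathcal H_{Q,\tau}\phi$ therefore converges on the whole tube over this chamber. By [BK, Prop. 6.4] it is the Fourier transform $\mathfrak F_{Q,\tau}\phi$. Fourier inversion near the origin shows that $\mathcal H_{Q,\tau}\phi$ equals the tempered term $\mathcal I_{Q,\tau}\phi$ of [BK, §7.1].

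Both transforms extend continuously to the Schwartz space, by Theorem 2.5 and [BK, Prop. 7.2]. The kernel of $\mathcal I_{Q,\tau}$ is the stated orthocomplement, by [BK, Thm. 8.1] and the discussion following it. ∎

Let $\mathscr P$ be the set of proper $\sigma\theta$-stable parabolic subgroups containing $A_{\mathfrak q}$. For $P\in\mathscr P$ write $P=M_PA_PN_P$, with $A_P\subseteq A_{\mathfrak q}$, for the $\sigma$-Langlands decomposition. Let $\mathscr C_{\rm ds}(G/H)$ be the closed span in $\mathscr C(G/H)$ of the $K$-finite functions in the discrete series.

**Theorem 7.2.** *Assume in addition that there are no imaginary roots. Then every $P\in\mathscr P$ is convergent, and*
$$\mathscr C_{\rm ds}(G/H)=\{\phi\in\mathscr C(G/H):\mathcal R_P\phi=0\text{ for all }P\in\mathscr P\}.$$

The hypotheses hold for the group case, for all spaces $G_{\mathbb C}/G_{\mathbb R}$, and for all spaces with $\mathfrak a\subseteq\mathfrak q$ and multiplicities at most $2$. The last class includes $\mathrm{SL}(n,\mathbb R)/\mathrm{SO}(p,q)$ and $\mathrm{SL}(n,\mathbb C)/\mathrm{SU}(p,q)$.

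We need the following facts from [CD], [D1], [D2]; see [D3] for a summary. Let $\psi$ be a square integrable $\tau|_{K\cap M_P}$-spherical function on $M_P/M_P\cap H$, finite under the invariant differential operators. Put $\Psi_\lambda(namH)=a^{\rho_P-\lambda}\psi(m)$, and $\Psi_\lambda=0$ off $PH$.

(E1) For $\operatorname{Re}\lambda-\rho_P$ strictly dominant, the integral $E(P,\psi,\lambda)(x)=\int_K\tau(k)^{-1}\Psi_\lambda(kx)\,dk$ converges. It extends meromorphically in $\lambda$.

(E2) For a nonzero polynomial $q$, the function $q(\lambda)E(P,\psi,\lambda)$ is holomorphic near $i\mathfrak a_P^*$. For imaginary $\lambda$ it is $\lesssim\Phi(x)(1+|x|)^d$ for some $d$, locally uniformly in $\lambda$.

(E3) A function in $\mathscr C(G/H:\tau)$ that is orthogonal to $E(P,\psi,\lambda)$, for all $P\in\mathscr P$, all $\psi$ and generic imaginary $\lambda$, belongs to the discrete series.

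Statement (E3) is part of the Plancherel theorem. The other open $P$-orbits are accounted for because $\mathscr P$ is stable under $N_K(\mathfrak a_{\mathfrak q})$. We also use that a $K$-finite function in the discrete series is $O(\Phi^s)$ for some $s>1$; see [B, Thms. 6.4, 7.3].

*Proof of Theorem 7.2.* Let $P\in\mathscr P$ and $L_P=M_PA_P$, and choose a minimal parabolic subgroup $Q$ with $A\subseteq Q\subseteq P$. Here $\nu=0$, so $Q$ is convergent.

For moderate $\phi$, the function $f(ma)=a^{\rho_P}\mathcal R_P\phi(ma)$ is moderate on $L_P/L_P\cap H$. By Fubini's theorem, $\mathcal A_Q\phi=\mathcal A_{Q\cap L_P}f$. Applying (5.1) to the semisimple part of $L_P$ gives
$$f(e^Y)\lesssim\Phi_{L_P}(e^Y)\,\mathcal A_Q\phi(Y)\qquad(Y\in\mathfrak a_{\mathfrak q}).\tag{7.1}$$
With the bound at the end of Section 4, it follows that $P$ is convergent, that $\mathcal R_P$ is continuous, and that
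$$a^{\rho_P}|\mathcal R_P\phi(ma)|\le p(\phi)\,\Phi_{L_P}(m)(1+|m|+|\log a|)^n\qquad(\phi\in\mathscr C(G/H))\tag{7.2}$$
for a continuous seminorm $p$.

Let $\phi$ be a $K$-finite function in the discrete series. We adapt the Jacquet module argument of [K, Thm. 4.1]. Put $V=U(\mathfrak g)\phi$. The map $\phi'\mapsto\mathcal R_P\phi'|_{A_P}$ factors through $V/\mathfrak n_PV$, on which $\mathfrak a_P$ acts locally finitely. So $a^{\rho_P}\mathcal R_P\phi'(a)$ is an exponential polynomial on $A_P$.

By (7.1) and Proposition 4.4, this function is $O(a^\lambda)$ on all of $A_P$, for all $\lambda$ in a non-empty open set. Hence it vanishes. Thus all derivatives of $\mathcal R_P\phi$ vanish at $e$. Being $K$-finite and finite under the center of $U(\mathfrak g)$, the function $\mathcal R_P\phi$ is real analytic. So $\mathcal R_P\phi=0$, and by continuity $\mathcal R_P$ annihilates $\mathscr C_{\rm ds}(G/H)$.

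For the converse, note that the joint kernel is closed and $G$-invariant. So it suffices to treat a $\tau$-spherical $\phi$ in it. For $\psi$ as above and $\phi'\in\mathscr C(G/H:\tau)$, put
$$h_{\phi'}(a)=a^{\rho_P}\int_{M_P/M_P\cap H}\langle\mathcal R_P\phi'(ma),\psi(m)\rangle\,dm .$$
By (7.2), $h_{\phi'}$ has polynomial growth in $\log a$, and $\phi'\mapsto h_{\phi'}$ is continuous into the tempered distributions on $A_P$.

Let $\phi'$ be compactly supported, and let $\lambda$ lie in the open chamber of $P$. Add to $\lambda$ a small element of $\mathfrak a_{\mathfrak q}\cap\mathfrak a_P^\perp$, so that Proposition 4.4 applies. Then (7.1) and the bound $\psi=O(\Phi_{L_P}^s)$ give $h_{\phi'}(a)=O(a^\lambda)$. By (E1), integration over $PH$ and analytic continuation,
$$\int_{A_P}h_{\phi'}(a)a^{-\lambda}\,da=\langle\phi',E(P,\psi,\bar\lambda)\rangle$$
on the tube over the open chamber, for suitably normalized measures. Let $\operatorname{Re}\lambda$ tend to $0$ along a ray. The Fourier transform of $h_{\phi'}$ is then seen to equal the right side on the set of imaginary $\lambda$ with $q(\bar\lambda)\neq0$.

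By (E2) and the density of $C_c^\infty(G/H:\tau)$, this identity extends to $\phi'=\phi$. Since $h_\phi=0$, the function $\phi$ is orthogonal to $E(P,\psi,\lambda)$ for generic imaginary $\lambda$. Now (E3) completes the proof. ∎

Finally, we show that in higher rank the hypotheses of Theorem 7.2 are forced by convergence. Here we drop the standing assumption of this section.

**Proposition 7.3.** *Let $G/H$ be irreducible and of split rank at least two. If all minimal $\sigma\theta$-stable parabolic subgroups are convergent, then there are no imaginary roots, and no indivisible real root satisfies $m_\beta^->m_\beta^++2$.*

*Proof.* Let $P_0\supseteq A$ be such a subgroup, and let $Q$ be a minimal parabolic subgroup with $A\subseteq Q\subseteq P_0$. Then $N/N\cap H\simeq N_{P_0}$, so $Q$ is convergent and $\nu$ is dominant.

If $\alpha\in\Sigma(Q)$ is not imaginary, then $-\sigma\alpha\in\Sigma(Q)$, so $\nu\perp\alpha$. By irreducibility, the non-imaginary roots span $\mathfrak a$. Hence $\nu=0$, and there are no imaginary roots.

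Suppose that $\beta$ is expanding. Then $\mu_{\{\beta\}}=c_\beta\beta$ is $Q^-$-dominant. Since $\sigma$ preserves the complex roots of $\Sigma(Q^-)$, the root $\beta$ is orthogonal to all complex roots. By varying $P_0$ in Theorem 6.1, we see that it is also orthogonal to all real roots not proportional to it. So $\mathfrak g(\beta)$ is a $\sigma$-stable ideal, and the split rank is one. This is a contradiction, and Lemma 6.2 finishes the proof. ∎
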